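\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{paragr}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\tit}[1]{\emph{\textbf{#1.\ }}}
\newcommand{\W}{\mathcal W}
\newcommand{\Wgr}{\W_{\mathrm{gr}}}
\newcommand{\Wtr}{\W_{\mathrm{tr}}}
\newcommand{\Q}{\mathcal Q}
\newcommand{\A}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\D}{\mathbb D}
\newcommand{\NN}{\mathbb N}
\newcommand{\Cat}{\mathcal C\mathit{at}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
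\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\Sd}{\operatorname{Sd}}
\newcommand{\hocolim}{\operatorname{hocolim}}
\newcommand{\bs}{\backslash}
\newcommand{\ch}{\circ_{\mathsf h}}
\newcommand{\cv}{\circ_{\mathsf v}}
\newcommand{\tint}{{\textstyle\int}}
\newcommand{\sq}[9]{\vcenter{\xymatrix@=2.2pc{#1\ar[r]^-{#5}\ar[d]_{#6}&#2\ar[d]^{#7}\ar@{}[dl]|{#9}\\ #3\ar[r]_-{#8}&#4}}}

\title{Homotopy exact squares and one-sided derivators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in every conservative and complete prederivator the squares satisfying base change are the weakly exact ones. This removes the additional hypothesis from a theorem of Maltsiniotis, and proves that weak left derivators are left derivators. We then prove a converse: outside an explicit degenerate range, every class of squares subject to five formal conditions is the class of base change squares of a derivator.
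\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper determines the squares of small categories along which a homotopy theory satisfies base change, and the classes of squares that arise in this way. Consider a square
\[
\cD\ =\ \sq{A'}{A}{B'}{B}{v}{u'}{u}{w}{\swarrow\alpha}\ ,\qquad \alpha:uv\to wu'.
\]
Let $\D$ be a prederivator which is \emph{conservative} (isomorphisms are detected objectwise) and \emph{complete} (each inverse image $u^*$ has a right adjoint $u_*$, computed by Kan's formula). The square defines a morphism $w^*u_*\to u'_*v^*$, and we write $\Q_\D$ for the class of squares for which it is invertible. For presheaves of sets, these are the exact squares of Guitart~\cite{Gui}.

Maltsiniotis~\cite{M} associates to each basic localizer $\W$ the notions of $\W$-exact and weakly $\W$-exact square. His main theorem \cite[Theorem~4.32]{M} identifies $\Q_\D$ with the class of weakly exact squares for the basic localizer $\W_\D$ of $\D$, provided that $\D$ satisfies a further axiom, the \emph{cohomological criterion for colocal equivalences}. This axiom holds when the left adjoints $u_!$ exist as well. It is what separates ``left derivators'' from ``weak left derivators''. In \cite[Remark~4.23]{M}, even its special case, the cofinality theorem, is said not to seem automatic, although no counterexample was known. The later description of homotopy exact squares by Groth, Ponto and Shulman \cite[\S3]{GPS1} uses Kan extensions on both sides. With one side only, the results known to us concern special squares, such as comma squares and base change of a cofibration; see \cite[Theorem~4.14]{M} and Coley \cite[\S7]{Col}.

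Our first result is that the extra axiom always holds. \emph{For every conservative and complete prederivator $\D$, the class $\Q_\D$ is the class of weakly $\W_\D$-exact squares} (Theorems~\ref{criterion} and~\ref{main}). Conservativity cannot be omitted.

Our second result goes in the opposite direction. The class $\Q_\D$ has five formal properties: it is closed under horizontal composition, vertical composition and horizontal descent, and it contains the squares given by adjunctions and those of Kan's formula. We call any class with these properties an \emph{exactness structure}. It is \emph{degenerate} if it treats the discrete category with two objects as aspherical. We prove that \emph{every non-degenerate exactness structure is the class of $\W$-exact squares for a basic localizer $\W$, and is of the form $\Q_\D$ for a derivator $\D$} (Theorems~\ref{classif} and~\ref{converse}). There are infinitely many degenerate structures, and exactly two of them are of the form $\Q_\D$. In particular, the homotopy exact squares form the smallest exactness structure. This should be compared with \cite[Theorems~3.6 and~3.9]{M}, where the coaspherical functors or the aspherical categories are included among the generators. Here no notion of weak equivalence enters the axioms.

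Section~1 fixes the terminology. In Section~2 we prove the cofinality theorem in an arbitrary exactness structure. The tool is a resolution indexed by a twisted arrow category. It is a version of the co-Yoneda formula, which is used for two-sided derivators in~\cite{GPS2}.

Section~3 treats the classes of categories that are closed under Quillen's Theorem~A. We show that they are invariant under weak equivalences and come from basic localizers. The invariance is an analogue, for classes of objects, of Cisinski's theorem on the minimal basic localizer \cite[Theorem~6.1.18]{Ci2}. Its proof uses mapping cylinders of posets, as does Barmak's work on Theorem~A for finite posets~\cite{Bar}. The passage to localizers rests on ideas of Dror Farjoun~\cite{DF} and Chach\'olski~\cite{Cha} on acyclic spaces.

Section~4 classifies the non-degenerate exactness structures and locates the others, which we do not enumerate. Section~5 contains the results on derivators. The first two theorems of that section depend only on Sections~1 and~2.

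\section{Reminders on exact squares and derivators}

\begin{paragr}\tit{Conventions}
The word ``small'' refers to a fixed universe. We write $\Cat$ for the $2$-category of small categories and $e$ for the terminal category. An object $b$ of $B$ is identified with a functor $e\to B$. Sets and posets are regarded as categories. For $u:A\to B$ we write $A/b$ and $b\bs A$ for the comma categories, and $A_b$ for the fibre. Fibrations and cofibrations of categories are meant in Grothendieck's sense. If $u$ is a cofibration, $A_b\to A/b$ has a left adjoint. If $u$ is a fibration, $A_b\to b\bs A$ has a right adjoint. The cofibration associated to $F:I\to\Cat$ is denoted $\tint F\to I$. References to \cite{M} follow the numbering of the arXiv version.
\end{paragr}

\begin{paragr}\label{loc}\tit{Basic localizers}
A class $\W$ of functors between small categories is a \emph{basic localizer} if the following hold \cite[1.1]{M}.
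\begin{itemize}
\item It contains the identities, has the two-out-of-three property, and contains every $r$ having a section $i$ with $ir\in\W$.
\item It contains $A\to e$ whenever $A$ has a terminal object.
\item It contains every functor $A\to B$ over a category $C$ such that $A/c\to B/c$ lies in $\W$ for all $c$.
\end{itemize}
A category $A$ is $\W$-\emph{aspherical} if $A\to e$ lies in $\W$; this is so if $A$ has an initial object. A functor $u:A\to B$ is $\W$-\emph{coaspherical} if every $b\bs A$ is $\W$-aspherical; it then lies in $\W$ \cite[1.5]{M}.

We shall meet the class $\W_\infty$ of weak homotopy equivalences, the class $\W_0$ of functors that are bijective on $\pi_0$, the class $\Wgr$ of functors whose source and target are both empty or both non-empty, and the class $\Wtr$ of all functors. A basic localizer not contained in $\W_0$ is $\Wgr$ or $\Wtr$ \cite[Proposition~9.3.2]{Ci2}.
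\end{paragr}

\begin{paragr}\label{squares}\tit{Squares}
Squares are written as in the introduction. In a horizontal composite $\cD\ch\cD'$ the square $\cD'$ is on the left, and in a vertical composite $\cE\cv\cD$ the square $\cE$ is at the bottom. To a functor $f:X\to Y$, and to a functor $u:A\to B$ with an object $b$ of $B$, we attach the squares
\[
[f]\ =\ \sq{X}{Y}{e}{e}{f}{}{}{}{=}\ ,\qquad\qquad
\cD_{u,b}\ =\ \sq{A/b}{A}{e}{B}{}{}{u}{b}{\swarrow}\ ,
\]
the second being a comma square.

For each object $b'$ of $B'$, a square $\cD$ has a \emph{local functor}
\[
v_{b'}:A'/b'\to A/w(b'),\qquad (a',g')\mapsto (v(a'),\,w(g')\alpha_{a'}),
\]
and one has
\begin{equation}\label{paste}
\cD\ch\cD_{u',b'}=\cD_{u,w(b')}\ch[v_{b'}].
\end{equation}
For $a$ in $A$, let $X_{a,b'}=a\bs(A'/b')$. Its objects are the triples $(a',f,g')$ with $f:a\to v(a')$ and $g':u'(a')\to b'$. There is a functor to a set
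\[
\gamma_{a,b'}:X_{a,b'}\to\Hom_B(u(a),w(b')),\qquad (a',f,g')\mapsto w(g')\,\alpha_{a'}\,u(f).
\]
Its fibre over $g$ is the comma category $(a,g)\bs(A'/b')$ of $v_{b'}$.
\end{paragr}

\begin{paragr}\label{exact}\tit{Exact squares}
Given a class $\A$ of small categories, we call $\cD$ $\A$-\emph{exact} if all the fibres of all the $\gamma_{a,b'}$ belong to $\A$. If $\A$ is the class of $\W$-aspherical categories, these are the $\W$-\emph{exact} squares of \cite[2.4]{M}. Every comma square is $\W$-exact \cite[Proposition~2.10]{M}.

The square is \emph{weakly $\W$-exact} if all the $\gamma_{a,b'}$ lie in $\W$. This agrees with \cite[2.19]{M}, because the projection $a\bs(A/w(b'))\to\Hom_B(u(a),w(b'))$ has a left adjoint. Exact squares are weakly exact, and the converse holds if $\W\neq\Wgr$ \cite[Proposition~2.18]{M}. A square is $\Wgr$-exact if the $\gamma_{a,b'}$ are surjective. It is weakly $\Wgr$-exact if $X_{a,b'}$ is non-empty whenever $\Hom_B(u(a),w(b'))$ is.
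\end{paragr}

\begin{paragr}\label{der}\tit{Prederivators}
A \emph{prederivator} $\D$ is a strict $2$-functor on $\Cat$, contravariant on functors and on natural transformations, with values in categories. We do not require these values to be locally small; this matters only in Proposition~\ref{realize} and Theorem~\ref{converse}. We write $u^*=\D(u)$, and $T_A$ for the inverse image of an object $T$ of $\D(e)$ along $A\to e$.

The prederivator is \emph{conservative} if for every $A$ the functors $a^*:\D(A)\to\D(e)$ jointly detect isomorphisms. It is \emph{complete} if every $u^*$ has a right adjoint $u_*$ and the squares $\cD_{u,b}$ belong to the class $\Q_\D$ defined in the introduction. A \emph{derivator} is also required to satisfy the dual of completeness and to take finite sums to products \cite[4.2]{M}.

A functor $u:A\to B$ is a $\D$-\emph{equivalence} if
\[
u^*:\Hom_{\D(B)}(T_B,T'_B)\to\Hom_{\D(A)}(T_A,T'_A)
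\]
is bijective for all $T,T'$ in $\D(e)$. If $\D$ is conservative and complete, these functors form a basic localizer $\W_\D$ \cite[4.5]{M}.

Suppose given $v:A\to C$, $w:B\to C$ and $u:A\to B$ with $wu=v$. One says that $u$ is a $\D$-equivalence \emph{colocally over} $C$ if every $c\bs A\to c\bs B$ is a $\D$-equivalence. The \emph{cohomological criterion for colocal equivalences} \cite[Definition~4.28]{M} asks that for every such $u$ the map
\begin{equation}\label{crit}
u^*:\Hom_{\D(B)}(T_B,w^*F)\to\Hom_{\D(A)}(T_A,v^*F)
\end{equation}
be bijective, for all $T$ in $\D(e)$ and $F$ in $\D(C)$.
\end{paragr}

\begin{thm}[{Maltsiniotis \cite[Theorem~4.32]{M}}]\label{malt}
If a conservative and complete prederivator $\D$ satisfies this criterion, then $\Q_\D$ is the class of weakly $\W_\D$-exact squares.
\end{thm}

\section{Elementary theory of exactness structures}

\begin{paragr}\label{structures}\tit{Exactness structures}
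An \emph{exactness structure} is a class $\Q$ of squares, closed under isomorphism, which satisfies the following conditions.
\begin{itemize}
\item[E1] It is closed under horizontal composition.
\item[E2] It is closed under vertical composition.
\item[E3] Let $\cD$ be a square, and $(\cD_j)$ a small family of squares with right side $u'$ whose bottom functors are jointly surjective on the objects of $B'$. If all the $\cD_j$ and $\cD\ch\cD_j$ are in $\Q$, then so is $\cD$.
\item[E4] It contains $[f]$ for every functor $f$ having a left adjoint.
\item[E5] It contains the comma squares $\cD_{u,b}$.
\end{itemize}
These are the conditions CS\,$1_{\mathrm h}$, CS\,$1_{\mathrm v}$, CS\,$2_{\mathrm h}$, CI\,$1'$d and CI\,2g of \cite[3.2, 3.3]{M}. They are satisfied by the $\W$-exact squares for every basic localizer $\W$ \cite[3.4.1]{M}, and by $\Q_\D$ for every conservative and complete prederivator $\D$ \cite[Remark~4.20]{M}.

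We call a functor $f$ $\Q$-\emph{final} if $[f]\in\Q$. We write $\A_\Q$ for the class of small categories $X$ such that $X\to e$ is $\Q$-final. By E4 it contains the categories with an initial object.
\end{paragr}

\noindent\emph{In the rest of this section, $\Q$ is an exactness structure.}

\begin{lemma}\label{formal}
\emph{(i)} Let $f:X\to Y$ be $\Q$-final. A functor $g:Y\to Z$ is $\Q$-final if and only if $gf$ is. In particular, $X\in\A_\Q$ if and only if $Y\in\A_\Q$.

\emph{(ii)} A square whose local functors are $\Q$-final belongs to $\Q$.

\emph{(iii)} If a square belongs to $\Q$ and its bottom functor is $\Q$-final, then so is its top functor.

\emph{(iv)} If $X\to I$ is a cofibration and $i$ is an object of $I$, the cartesian square with top $X_i\to X$ and bottom $i:e\to I$ belongs to $\Q$.

\emph{(v)} Let $X\to I$ and $Y\to I$ be cofibrations, and $f:X\to Y$ a functor over $I$. If every $X_i\to Y_i$ is $\Q$-final, so is $f$. In particular, a cofibration with fibres in $\A_\Q$ is $\Q$-final.
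\end{lemma}

\begin{proof}
Assertion (i) follows from $[g]\ch[f]=[gf]$, by E1 and E3. In (ii), the right side of \eqref{paste} is in $\Q$ by E5 and E1; apply E3 to the family $(\cD_{u',b'})_{b'}$. Assertion (iii) follows from $[w]\cv\cD=[v]$ and E2. In (iv), the only local functor is $X_i\to X/i$, which has a left adjoint.

For (v), the functors $X_i\to X/i$ and $Y_i\to Y/i$ are $\Q$-final by E4. By (i), so is the composite $X_i\to Y_i\to Y/i$, and hence so is $X/i\to Y/i$. By (ii), the commutative square with top $f$ and bottom $1_I$ belongs to $\Q$, and we conclude by (iii). The last assertion is the case $Y=I$.
\end{proof}

\begin{paragr}\label{tw}\tit{Twisted arrows}
For a small category $C$, let $\Tw(C)$ be the category whose objects are the arrows $f:c\to c'$ of $C$. A morphism from $f$ to $f_1:c_1\to c_1'$ is a pair
\[
(x:c\to c_1,\ y:c_1'\to c')\qquad\text{with}\qquad f=yf_1x.
\]
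The source functor $s:\Tw(C)\to C$ and the target functor $\Tw(C)\to C^\circ$ are fibrations. Their fibres $(c\bs C)^\circ$ and $C/c'$ have terminal objects. If $C$ has a terminal object $\omega$, then $s$ has the left adjoint $c\mapsto(c\to\omega)$.
\end{paragr}

\begin{paragr}\label{resolution}\tit{The twisted resolution of a functor}
Let $v:A\to C$ be a functor. Let $A^+$ be the comma category of pairs $(a,\,h:c\to v(a))$. Let $E(A)$ be the category of triples
\[
\bigl(a,\ f:c\to c',\ g:c'\to v(a)\bigr).
\]
A morphism $(a,f,g)\to(a_1,f_1,g_1)$ is a triple $(z,x,y)$, where $z:a\to a_1$ is an arrow of $A$, $(x,y):f\to f_1$ is an arrow of $\Tw(C)$, and $g_1=v(z)\,g\,y$. We have a commutative diagram
\begin{equation}\label{diagram}
\vcenter{\xymatrix@C=3pc{
A\ar[r]^{\iota}\ar[dr]_{v}&A^+\ar[d]^{\sigma}&E(A)\ar[l]_{\varphi}\ar[d]^{\pi}\\
&C&\Tw(C)\ar[l]^{s}
}}
\end{equation}
in which
\[
\iota(a)=(a,1_{v(a)}),\quad \sigma(a,h)=c,\quad \varphi(a,f,g)=(a,gf),\quad \pi(a,f,g)=f.
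\]
On morphisms, $\varphi(z,x,y)=(z,x)$; this is legitimate because $g_1f_1x=v(z)gf$. The diagram is strictly functorial in the object $A$ of $\Cat/C$.
\end{paragr}

\begin{prop}\label{resol}
The functors $\iota$ and $\varphi$ are $\Q$-final. The functor $\pi$ is a cofibration, whose fibre over $c\to c'$ is $c'\bs A$.
\end{prop}

\begin{proof}
The functor $\iota$ is right adjoint to the projection $A^+\to A$. That projection is a cofibration with fibres $C/v(a)$.

The projection $E(A)\to A$ is a cofibration too, the cocartesian lift of $z$ being
\[
(z,1,1):(a,f,g)\to(a_1,f,v(z)g).
\]
Its fibre over $a$ is $\Tw(C/v(a))$, and $\varphi$ induces on the fibres the source functor $\Tw(C/v(a))\to C/v(a)$. This functor has a left adjoint by~\ref{tw}. So $\varphi$ is $\Q$-final by Lemma~\ref{formal}(v).

Finally, $(1,x,y):(a,f,g)\to(a,f_1,gy)$ is a $\pi$-cocartesian lift of $(x,y)$. The description of the fibres of $\pi$ is immediate.
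\end{proof}

\begin{thm}\label{cofinal}
If $v:A\to C$ is a functor such that $c\bs A\in\A_\Q$ for all $c$, then $v$ is $\Q$-final. Consequently $\Q$ contains every $\A_\Q$-exact square.
\end{thm}

\begin{proof}
In the diagram \eqref{diagram}, the functors $\iota$ and $\varphi$ are $\Q$-final. So is $\pi$, being a cofibration with fibres in $\A_\Q$. By Lemma~\ref{formal}(i), if one of the functors
\[
v=\sigma\iota,\qquad\sigma,\qquad\sigma\varphi=s\pi,\qquad s
\]
is $\Q$-final, then all of them are. Now $s$ does not depend on $v$. The identity of $C$ satisfies the hypothesis of the theorem, since $c\bs C$ has an initial object, and it is $\Q$-final. Hence $s$ is $\Q$-final, and therefore so is $v$.

The local functors of an $\A_\Q$-exact square satisfy the hypothesis, by~\ref{squares}. The second assertion thus follows from Lemma~\ref{formal}(ii).
\end{proof}

\section{Classes of categories closed under Theorem A}

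\begin{paragr}\label{qclass}\tit{Quillen classes}
A class $\A$ of small categories will be called a \emph{Quillen class} if it satisfies the following conditions.
\begin{itemize}
\item[Q1] It contains every category with an initial object.
\item[Q2] If $u:A\to B$ is a functor with $b\bs A\in\A$ for all $b$, then $A\in\A$ if and only if $B\in\A$.
\end{itemize}
Up to duality, these are the axioms for the asphericity structures of~\cite{M2}, with an equivalence in Q2 instead of one implication. The aspherical categories of a basic localizer form a Quillen class. So does $\A_\Q$ for every exactness structure $\Q$, by Theorem~\ref{cofinal} and Lemma~\ref{formal}(i).
\end{paragr}

\noindent\emph{In the rest of this section, $\A$ is a Quillen class, and $A\sim B$ means that $A\in\A$ if and only if $B\in\A$.}

\begin{lemma}\label{sorites}
\emph{(i)} If $A$ and $B$ are related by an adjunction, then $A\sim B$. Categories with a terminal object belong to $\A$.

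\emph{(ii)} One has $A\sim A^\circ$. One has $A\sim B$ if there is a functor $A\to B$ such that all the $A/b$ are in $\A$, or a fibration or cofibration $A\to B$ with fibres in $\A$.

\emph{(iii)} The class $\A$ is closed under retracts.

\emph{(iv)} A poset which is the union of an increasing sequence of down-sets belonging to $\A$ belongs to $\A$.

\emph{(v)} If a poset has an element $p$ such that $x\vee p$ exists for every $x$, it belongs to~$\A$.
\end{lemma}

\begin{proof}
(i) If $A\to B$ has a left adjoint, each $b\bs A$ has an initial object. A terminal object gives an adjunction with $e$.

(ii) For a fibration we have $b\bs A\sim A_b$ by (i), so that case follows from Q2. Applied to the two fibrations of~\ref{tw}, it gives $A\sim\Tw(A)\sim A^\circ$. The other assertions follow by duality.

(iii) Let $i:X\to Y$ and $r:Y\to X$ satisfy $ri=1$, with $Y\in\A$. Let $F:\NN\to\Cat$ be the sequence $X\to Y\to X\to\cdots$ whose arrows are alternately $i$ and $r$. The full subcategories of $\tint F$ lying over the even numbers and over the odd numbers are both reflective. The first is isomorphic to $X\times\NN$, and $X\times\NN\sim X$ by (ii). The second is cofibred over a copy of $\NN$ with fibres $Y$, so it lies in $\A$. Hence $X\in\A$.

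(iv) Let $X=\bigcup X_n$, and let $X'\subset\NN\times X$ be the poset of pairs $(n,x)$ with $x\in X_n$. It is cofibred over $\NN$ with fibres $X_n$, so it lies in $\A$. The projection $X'\to X$ has the left adjoint $x\mapsto(n(x),x)$, where $n(x)$ is the least $n$ with $x\in X_n$.

(v) The elements above $p$ form a reflective subposet with a least element.
\end{proof}

\begin{paragr}\label{complexes}\tit{Simplicial complexes}
We identify a simplicial complex with its poset of non-empty faces. For a poset $P$, let $\Sd P$ be the complex of its finite non-empty chains. The functor $\max:\Sd P\to P$ has comma categories $(\Sd P)/p=\Sd(P_{\leqslant p})$, which lie in $\A$ by Lemma~\ref{sorites}(v). Thus $\Sd P\sim P$.

We use the simplicial approximation theorem in the following form \cite[Theorems~16.1 and~16.5]{Mun}. Given a continuous map $h:|Z|\to|K|$, there are a subdivision $Z'$ of $Z$ and a simplicial map $\rho:Z'\to K$ such that each $\rho(x)$ lies in the smallest closed simplex containing $h(x)$. If $Z$ is finite, $Z'$ can be taken to be an iterated barycentric subdivision.
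\end{paragr}

\begin{lemma}\label{tocomplex}
For every small category $A$ there is a simplicial complex $K\sim A$ whose realization is homotopy equivalent to the classifying space of $A$.
\end{lemma}

\begin{proof}
Let $P(A)$ be the poset of pairs $(J,x)$, where $J\subset\NN$ is finite and non-empty and $x:J\to A$ is a functor, ordered by restriction. The functor $P(A)\to A$ given by $(J,x)\mapsto x(\max J)$ has comma categories $P(A)/a\cong P(A/a)$.

Let $B$ have a terminal object $\omega$. Let $C_n\subset P(B)$ consist of the $(J,x)$ such that $J\subset\{0,\dots,n\}$, and $x(n)=\omega$ if $n\in J$. These down-sets increase with $n$ and exhaust $P(B)$. In $C_n$ every element has a join with $(\{n\},\omega)$. Hence $P(B)\in\A$, by Lemma~\ref{sorites}(v) and~(iv).

It follows that $P(A)\sim A$. Taking for $\A$ the class of weakly contractible categories, we also see that $P(A)\to A$ is a weak homotopy equivalence, by Theorem~A of~\cite{Qui}. We may take $K=\Sd P(A)$.
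\end{proof}

\begin{lemma}\label{retract}
\emph{(i)} If $Z'$ is a subdivision of a simplicial complex $Z$, then $Z'\sim Z$.

\emph{(ii)} If $Z\in\A$ and $K$ is a subcomplex such that $|K|$ is a retract of $|Z|$, then $K\in\A$.
\end{lemma}

\begin{proof}
For a subdivision $Z'$, let $c:Z'\to Z$ send a simplex to the smallest simplex of $Z$ containing it. The comma category $Z'/\sigma$ is the induced subdivision $Z'_\sigma$ of the closed simplex $\sigma$. Call $Z'$ \emph{admissible} if all the $Z'_\sigma$ lie in $\A$. In that case $Z'\sim Z$. Iterated barycentric subdivisions are admissible, by~\ref{complexes}.

We first prove (ii) when the retraction has a simplicial approximation $\rho:Z'\to K$ with $Z'$ admissible. Order the disjoint union $M=Z'\sqcup K$ by keeping the orders of $Z'$ and $K$, and by declaring, for $\tau\in Z'$ and $\sigma\in K$, that $\tau\leqslant\sigma$ when $c(\tau)\leqslant\sigma$. For the inclusion $Z'\to M$, the comma category $Z'/\tau$ has a terminal object, and $Z'/\sigma=Z'_\sigma$. Thus $M\sim Z'\sim Z$, and $M\in\A$.

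If $c(\tau)\leqslant\sigma$ with $\sigma\in K$, the retraction fixes the vertices of $\tau$, so $\rho(\tau)\leqslant\sigma$. Hence $\rho$ and the identity of $K$ define an order-preserving retraction $M\to K$. By Lemma~\ref{sorites}(iii), $K\in\A$.

This proves (ii) for finite $Z$. A finite contractible complex is a topological retract of its cone, which lies in $\A$ by Lemma~\ref{sorites}(v). So every finite contractible complex lies in $\A$. Therefore every subdivision is admissible, and both assertions follow in general.
\end{proof}

\begin{thm}\label{domination}
If $B\in\A$ and the classifying space of $A$ is a retract up to homotopy of that of $B$, then $A\in\A$. In particular, $\A$ is invariant under weak homotopy equivalences and contains all weakly contractible categories.
\end{thm}

\begin{proof}
By Lemma~\ref{tocomplex} we may replace $A$ and $B$ by simplicial complexes $K$ and $L$. Let $f:|K|\to|L|$ and $g:|L|\to|K|$ satisfy $gf\simeq1$. By Lemma~\ref{retract}(i) and simplicial approximation, we may assume that $f$ is simplicial.

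Let $M=K\sqcup L$ be its mapping cylinder as a map of posets: for $\sigma\in K$ and $\tau\in L$, we put $\sigma\leqslant\tau$ when $f(\sigma)\leqslant\tau$. The subposet $L$ is reflective, and the reflection restricts to $f$ on $K$. Hence $\Sd M\sim M\sim L$. The composite
\[
|\Sd M|\longrightarrow|\Sd L|=|L|\xrightarrow{\ g\ }|K|=|\Sd K|
\]
restricts on $|\Sd K|$ to a map homotopic to the identity. By the homotopy extension property, $|\Sd K|$ is a retract of $|\Sd M|$. Lemma~\ref{retract}(ii) gives $\Sd K\in\A$, and so $K\in\A$.
\end{proof}

\begin{paragr}\label{null}\tit{Nullifications}
We say that a simplicial set $X$ belongs to $\A$ if its category of simplices $\Delta/X$ does. By Theorem~\ref{domination} this depends only on the weak homotopy type of $X$, and a category belongs to $\A$ if and only if its nerve does.

For a small set $S$ of simplicial sets, let $\cM_S$ be the left Bousfield localization of the model category of simplicial sets at the maps $T\to\Delta^0$, $T\in S$ \cite[Theorem~4.1.1]{Hir}. Its fibrant objects are the Kan complexes $Z$ such that $Z\to\Map(T,Z)$ is a weak equivalence for all $T\in S$. We call $X$ \emph{$S$-acyclic} if $X\to\Delta^0$ is a weak equivalence of $\cM_S$. A fibrant replacement $X\to P_SX$ is obtained from the small object argument, applied to the horn inclusions and to the inclusions
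\begin{equation}\label{cells}
(T\times\Delta^n)\cup(CT\times\partial\Delta^n)\longrightarrow CT\times\Delta^n,\qquad T\in S,\quad n\geqslant0,
\end{equation}
where $CT$ is the cone on $T$. The source of \eqref{cells} is weakly equivalent to the join of $T$ and $\partial\Delta^n$, that is, to the $n$-fold unreduced suspension of $T$. The simplicial set $X$ is $S$-acyclic if and only if $P_SX$ is weakly contractible.

The model category $\cM_S$ defines a derivator $\D_S$ \cite{Ci1}. The homotopy limit of a constant presheaf on $A$ with fibrant value $Z$ is $\Map(NA,Z)$. So the basic localizer $\W_S$ of $\D_S$ consists of the functors whose nerve is a weak equivalence of $\cM_S$.
\end{paragr}

The next lemma is a variant of the description of acyclic spaces by closed classes \cite{DF,Cha}. We include a proof.

\begin{lemma}\label{acyclic}
If the members of $S$ belong to $\A$, then every $S$-acyclic simplicial set belongs to $\A$.
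\end{lemma}

\begin{proof}
Call a map of simplicial sets \emph{good} if all its homotopy fibres belong to $\A$. Good maps are stable under homotopy base change. If $X\to Y$ is a good Kan fibration, the comma categories of $\Delta/X\to\Delta/Y$ are the $\Delta/(X\times_Y\Delta^n)$, and they lie in $\A$. Hence $X\sim Y$ for every good map $X\to Y$. Applying this to homotopy fibres, we see that good maps are stable under composition.

Let $(f_i:X_i\to Y_i)_{i\in I}$ be a small diagram of good maps. We first show that
\begin{equation}\label{hoco}
\hocolim X_i\sim\hocolim Y_i.
\end{equation}
We may assume that the $f_i$ are Kan fibrations. Put $F(i)=\Delta/X_i$ and $G(i)=\Delta/Y_i$. By Thomason's theorem~\cite{Tho}, the two homotopy colimits are weakly equivalent to the nerves of $\tint F$ and $\tint G$. For an object $(i,y)$ of $\tint G$, the category $(\tint F)/(i,y)$ contains $F(i)/y$ as a reflective subcategory, and so lies in $\A$. This proves \eqref{hoco}.

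Homotopy colimits of spaces are stable under homotopy base change \cite[\S6.1.3]{Lur}. A homotopy fibre of $\hocolim f_i$ is therefore of the form $\hocolim X'_i$, where the $X'_i\to Y'_i$ are homotopy base changes of the $f_i$ and $\hocolim Y'_i$ is weakly contractible. By \eqref{hoco} it belongs to $\A$. Thus a homotopy colimit of good maps is good.

In particular, $\A$ is closed under unreduced suspension. So the inclusions \eqref{cells} are good, as are the horn inclusions. Write $X\to P_SX$ as a transfinite composite $(X_\beta)$ of pushouts of such inclusions $U\to V$. The map $X_\beta\to X_{\beta+1}$ is the homotopy colimit of a morphism of spans
\[
(U\leftarrow U\to X_\beta)\longrightarrow(V\leftarrow U\to X_\beta),
\]
so it is good. For a limit ordinal $\mu$, the map $X\to X_\mu$ is the homotopy colimit of the maps $X\to X_\beta$, $\beta<\mu$. By induction, $X\to P_SX$ is good. If $X$ is $S$-acyclic, then $P_SX\in\A$, and hence $X\in\A$.
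\end{proof}

\begin{thm}\label{localizer}
Every Quillen class is the class of aspherical categories of a basic localizer.
\end{thm}

\begin{proof}
Let $\W$ be the union of the $\W_S$, where $S$ runs over the small sets of simplicial sets belonging to $\A$. Any small family of members of $\W$ lies in a single $\W_S$, so $\W$ is a basic localizer. A category $A\in\A$ is $\W_{\{NA\}}$-aspherical. Conversely, a $\W$-aspherical category belongs to $\A$ by Lemma~\ref{acyclic}.
\end{proof}

\section{Classification of exactness structures on $\Cat$}

\noindent\emph{We fix an exactness structure $\Q$, and a basic localizer $\W$ whose class of aspherical categories is $\A_\Q$.} Such a $\W$ exists by Theorem~\ref{localizer}, and $\Q$ contains the $\W$-exact squares by Theorem~\ref{cofinal}.

\begin{paragr}\label{elementary}\tit{Degeneracy and elementary squares}
We call $\Q$ \emph{degenerate} if $e\sqcup e\in\A_\Q$. By~\ref{loc}, this happens exactly when $\W$ is $\Wgr$ or $\Wtr$. In that case $\Q$ contains the $\Wgr$-exact squares. Otherwise $\W\subset\W_0$.

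Let $b_0,b_1$ be objects of a small category $B$, and let $\gamma:X\to\Hom_B(b_0,b_1)$ be a functor. These data define an \emph{elementary square}
\[
\langle X,\gamma\rangle\ =\ \sq{X}{e}{e}{B}{}{}{b_0}{b_1}{\swarrow\gamma}\ .
\]
If $X=\Hom_B(b_0,b_1)$ and $\gamma$ is the identity, this is $\cD_{b_0,b_1}$, which belongs to $\Q$.

If a square $\cD$ belongs to $\Q$, so do the elementary squares $\langle X_{a,b'},\gamma_{a,b'}\rangle$. Indeed, such a square is obtained from $\cD\ch\cD_{u',b'}$ by placing on top of it the comma square of $a:e\to A$ and $A'/b'\to A$, and comma squares are $\W$-exact.
\end{paragr}

\begin{lemma}\label{gluing}
Let $w:I\to B$ and $F:I\to\Cat$ be functors, and let $b_0$ be an object of $B$. Let $\gamma_i:F(i)\to\Hom_B(b_0,w(i))$ be functors, natural in $i$, such that every $\langle F(i),\gamma_i\rangle$ belongs to $\Q$. Then the square
\[
\cG\ =\ \sq{\tint F}{e}{I}{B}{}{}{b_0}{w}{\swarrow}\ ,
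\]
whose natural transformation has the value $\gamma_i(x)$ at $(i,x)$, belongs to $\Q$. If moreover $w$ is $\Q$-final, then $\tint F\in\A_\Q$.
\end{lemma}

\begin{proof}
The cartesian squares defining the fibres of $\tint F\to I$ are in $\Q$, by Lemma~\ref{formal}(iv). Their horizontal composites with $\cG$ are the $\langle F(i),\gamma_i\rangle$. So $\cG\in\Q$ by E3. The last assertion is Lemma~\ref{formal}(iii).
\end{proof}

\begin{prop}\label{fibres}
Let $\langle X,\gamma\rangle$ be an elementary square belonging to $\Q$, and put $H=\Hom_B(b_0,b_1)$.

\emph{(i)} If $\gamma$ is surjective, all its fibres belong to $\A_\Q$.

\emph{(ii)} If $\gamma$ is not surjective, $\Q$ is degenerate.

\emph{(iii)} If $X$ is empty and $H$ is not, then $\Q$ contains all squares.
\end{prop}

\begin{proof}
(i) Choose an object $x_h$ in each fibre $X_h$. Let $I$ be obtained from $B$ by adjoining an object $z$, with $\Hom_I(b,z)=\Hom_B(b,b_1)$ for $b$ in $B$, and with no arrow out of $z$ other than the identity. The inclusion $B\to I$ has a right adjoint $w$, which is the identity on $B$ and sends $z$ to $b_1$. This functor is $\Q$-final by E4.

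Define $F:I\to\Cat$ to be $\Hom_B(b_0,-)$ on $B$, and put $F(z)=X$. The arrow $b\to z$ given by $k:b\to b_1$ acts by $l\mapsto x_{kl}$. Let $\gamma_b$ be the identity and let $\gamma_z=\gamma$. The hypotheses of Lemma~\ref{gluing} hold, so $\tint F\in\A_\Q$.

Fix $h\in H$. Map $F(z)$ to $X_h$ by the identity on $X_h$ and by the constant functor $x_h$ on the other fibres. Map each $F(b)$ to $X_h$ by the constant functor $x_h$. These functors form a cocone, and so define a retraction of $\tint F$ onto $X_h$. By Lemma~\ref{sorites}(iii), $X_h\in\A_\Q$.

(ii) Let $I=(1\leftarrow0\to2)$, let $w:I\to B$ be constant with value $b_1$, and let $F$ be the diagram $H\xleftarrow{\gamma}X\xrightarrow{\gamma}H$, with its evident map to $H$. Lemma~\ref{gluing} gives a square $\cG\in\Q$. The commutative square
\[
\cE\ =\ \sq{I}{B}{e}{B}{w}{}{1_B}{b_1}{=}
\]
has as its local functor the composite $I\to e\to B/b_1$, where the second functor picks the terminal object. Both functors have left adjoints, so $\cE\in\Q$.

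The composite $\cE\cv\cG$ is an elementary square of $\Q$, given by a surjective functor $\tint F\to H$. The fibre of this functor over an element outside the image of $\gamma$ is $e\sqcup e$. We conclude by (i).

(iii) By (ii), $\Q$ contains the $\Wgr$-exact squares. For $n\geqslant0$, define a functor $\lambda_n:B\to\NN$ by $\lambda_n(b)=0$ if there is an arrow $b\to b_1$, and $\lambda_n(b)=n+1$ otherwise. The square
\[
\cE_n\ =\ \sq{e}{B}{e}{\NN}{b_1}{}{\lambda_n}{n}{\swarrow}
\]
is $\Wgr$-exact, because each map $\Hom_B(b,b_1)\to\Hom_\NN(\lambda_n(b),n)$ is surjective. Since $H\neq\varnothing$ we have $\lambda_n(b_0)=0$. So $\cE_n\cv\langle X,\gamma\rangle$ is the elementary square given by $\varnothing\to\Hom_\NN(0,n)$, and it belongs to $\Q$ for every $n$.

Lemma~\ref{gluing}, with $w=1_\NN$ and $F$ constant with value $\varnothing$, gives $\varnothing\in\A_\Q$. Applying Q2 to the functors out of $\varnothing$, we see that $\A_\Q$ contains every small category. Every square is then $\A_\Q$-exact.
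\end{proof}

\begin{thm}\label{classif}
An exactness structure $\Q$ is of exactly one of the following three kinds.
\begin{itemize}
\item[\rm a)] It is the class of $\W$-exact squares for a basic localizer $\W\subset\W_0$.
\item[\rm b)] It contains all $\Wgr$-exact squares, and consists of weakly $\Wgr$-exact squares.
\item[\rm c)] It is the class of all squares.
\end{itemize}
It is of the first kind if and only if it is non-degenerate.
\end{thm}

\begin{proof}
Suppose that $\Q$ is non-degenerate, so that $\W\subset\W_0$. Let $\cD\in\Q$. By~\ref{elementary} and Proposition~\ref{fibres}(ii), the $\gamma_{a,b'}$ are surjective. By part (i) of the same proposition, their fibres are in $\A_\Q$. Thus $\cD$ is $\W$-exact. The reverse inclusion is Theorem~\ref{cofinal}.

Suppose that $\Q$ is degenerate. It contains the $\Wgr$-exact squares. If it contains a square which is not weakly $\Wgr$-exact, then it contains all squares, by~\ref{elementary} and Proposition~\ref{fibres}(iii).

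The squares $[e\sqcup e\to e]$ and $[\varnothing\to e]$ distinguish the three kinds.
\end{proof}

\begin{cor}\label{smallest}
The $\W_\infty$-exact squares form the smallest exactness structure. The assignment $\Q\mapsto\A_\Q$ is a bijection from the non-degenerate exactness structures to the Quillen classes not containing $e\sqcup e$. Every non-degenerate exactness structure is stable under passage to opposite categories.
\end{cor}

\begin{proof}
The first assertion follows from Theorems~\ref{cofinal} and~\ref{domination}. For the second, the inverse sends $\A$ to the class of $\A$-exact squares, by Theorems~\ref{localizer} and~\ref{classif}. The third follows from Theorem~\ref{classif} and \cite[Proposition~2.6]{M}.
\end{proof}

\begin{ex}\label{exotic}
There are infinitely many structures of the second kind. For $n\geqslant1$, let $q_n(B)$ be the quotient of $B$ by the congruence generated by the relations $f^n=1$, for all automorphisms $f$ of $B$. This defines a $2$-functor $q_n$ which does not change objects. Let $\Q_n$ be the class of squares whose image under $q_n$ is $\Wgr$-exact. It inherits E1, E2 and E3. Since $B\to q_n(B)$ is full, it contains the $\Wgr$-exact squares, and so satisfies E4 and E5. It does not contain $[\varnothing\to e]$.

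Take for $B$ the group $\mathbb Z$. The elementary square given by $\{1,\dots,m\}\subset\mathbb Z$ belongs to $\Q_n$ if and only if $m\geqslant n$. The $\Q_n$ are therefore pairwise distinct.
\end{ex}

\begin{rem}
Condition E2 cannot be dropped from Corollary~\ref{smallest}. Consider the squares whose local functors are invertible up to finite zigzags of natural transformations. Such functors have the two-out-of-three property and include all adjoints, so these squares satisfy E1, E3, E4 and E5. The infinite zigzag $X=(0\to1\leftarrow2\to\cdots)$ is weakly contractible. But $[X\to e]$ is not among these squares, since a natural transformation moves each object of $X$ by at most one step.
\end{rem}

\section{Homotopy exact squares and one-sided derivators}

\begin{thm}\label{criterion}
Every conservative and complete prederivator $\D$ satisfies the cohomological criterion for colocal equivalences.
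\end{thm}

\begin{proof}
We keep the notation of~\ref{der}. Let $u:A\to B$ be a $\D$-equivalence colocally over $C$, and fix $T$ in $\D(e)$ and $F$ in $\D(C)$. For a category $x:X\to C$ over $C$, put
\[
h(X)=\Hom_{\D(X)}(T_X,x^*F).
\]
This is a contravariant functor on $\Cat/C$. We must show that $h(u)$ is bijective.

We apply Section~2 to the exactness structure $\Q_\D$. By adjunction, a functor $f:X\to Y$ is $\Q_\D$-final exactly when
\[
f^*:\Hom_{\D(Y)}(T'_Y,G)\to\Hom_{\D(X)}(T'_X,f^*G)
\]
is bijective for all $T'$ and $G$. So $h$ inverts every $\Q_\D$-final functor over $C$. By Proposition~\ref{resol}, the horizontal maps in the commutative diagram
\[
\xymatrix{
h(B)\ar[d]&h(B^+)\ar[l]\ar[r]\ar[d]&h(E(B))\ar[d]\\
h(A)&h(A^+)\ar[l]\ar[r]&h(E(A))
}
\]
are bijective. It remains to treat the right vertical map, which is induced by $\bar u=E(u)$.

Put $K=\Tw(C)$ and $G=s^*F$. Let $\pi_A:E(A)\to K$ be the projection, put $R_A=\pi_{A*}\pi_A^*G$, and let $\varepsilon_A:\pi_A^*R_A\to\pi_A^*G$ be the counit. Use the same notation for $B$. Since $\pi_B\bar u=\pi_A$, there is a unique morphism $\theta:R_B\to R_A$ such that
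\begin{equation}\label{theta}
\varepsilon_A\circ\pi_A^*(\theta)=\bar u^*(\varepsilon_B).
\end{equation}
The adjunctions identify $h(\bar u)$ with the map
\[
\Hom_{\D(K)}(T_K,R_B)\to\Hom_{\D(K)}(T_K,R_A)
\]
given by composition with $\theta$. As $\D$ is conservative, it suffices to show that $k^*\theta$ is invertible for every object $k=(c\to c')$ of $K$.

Let $j_A:c'\bs A\to E(A)$ be the inclusion of the fibre over $k$, and $r_A:c'\bs A\to e$ the projection. Since $\pi_A$ is a cofibration, Lemma~\ref{formal}(iv) says that the base change morphism $k^*\pi_{A*}\to r_{A*}j_A^*$ is invertible. Evaluated at $\pi_A^*G$, this means that for every $T'$ in $\D(e)$ the map
\begin{align*}
\beta_A:\Hom_{\D(e)}(T',k^*R_A)&\longrightarrow\Hom_{\D(c'\bs A)}(r_A^*T',r_A^*k^*G),\\
m&\longmapsto j_A^*(\varepsilon_A)\circ r_A^*(m),
\end{align*}
is bijective. The same holds for $B$.

Let $u_k:c'\bs A\to c'\bs B$ be induced by $u$, so that $\bar uj_A=j_Bu_k$. For $m:T'\to k^*R_B$, the equality \eqref{theta} gives
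\begin{align*}
\beta_A(k^*\theta\circ m)&=j_A^*\bigl(\varepsilon_A\circ\pi_A^*\theta\bigr)\circ r_A^*m\\
&=u_k^*\bigl(j_B^*\varepsilon_B\circ r_B^*m\bigr)=u_k^*\bigl(\beta_B(m)\bigr).
\end{align*}
By hypothesis $u_k$ is a $\D$-equivalence, so $u_k^*$ is bijective on the morphisms from $r_B^*T'$ to $r_B^*k^*G$. Composition with $k^*\theta$ is therefore bijective for every $T'$. By the Yoneda lemma, $k^*\theta$ is invertible.
\end{proof}

\begin{thm}\label{main}
Let $\D$ be a conservative and complete prederivator. A square belongs to $\Q_\D$ if and only if it is weakly $\W_\D$-exact.
\end{thm}

\begin{proof}
Combine Theorems~\ref{criterion} and~\ref{malt}.
\end{proof}

\begin{cor}
In the terminology of \cite[4.3, 4.28]{M}, every weak left derivator is a left derivator. Moreover, the following hold for every conservative and complete prederivator $\D$.

\emph{(i)} Let $u:A\to B$ be a functor, and let $p:A\to e$ and $q:B\to e$ be the projections. Then $q_*\to p_*u^*$ is invertible if and only if $u$ is $\W_\D$-coaspherical.

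\emph{(ii)} A cartesian square belongs to $\Q_\D$ if $u$ is $\W_\D$-proper or $w$ is $\W_\D$-smooth in the sense of \cite[1.5.5]{M}. In particular this is so if $w$ is any fibration.
\end{cor}

\begin{proof}
The first sentence restates Theorem~\ref{criterion}. Assertion (i) is Theorem~\ref{main} for the square $[u]$. The squares in (ii) are $\W_\D$-exact by \cite[Proposition~2.12]{M}.
\end{proof}

\begin{rem}
The dual statements hold for conservative and cocomplete prederivators. Theorems~\ref{criterion} and~\ref{main} also hold on smaller domains than $\Cat$. Besides fibres and comma categories, their proofs involve only $\Tw(C)$, which is fibred over $C$ with fibres $(c\bs C)^\circ$, and
\[
E(A)\cong\Tw(C)\times_{C^\circ}\Tw(C)^\circ\times_CA.
\]
They therefore apply to any full sub-$2$-category of $\Cat$ that contains $e$ and is closed under fibre products, comma categories, opposites and $\Tw$. Examples are posets, finite posets and finite direct categories.
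\end{rem}

\begin{ex}
Conservativity is needed in Theorem~\ref{main}. Let $\D(A)$ be the poset of subsets of the set of non-principal ultrafilters on $\pi_0(A)$. Let $u^*$ send a subset to the set of ultrafilters whose image under $\pi_0(u)$ lies in it; these are automatically non-principal. This defines a prederivator which takes finite sums to products. Each $u^*$ preserves unions, so it has a right adjoint. Since $\D(e)=e$, the prederivator is complete and $\W_\D=\Wtr$. All squares are thus $\W_\D$-exact.

Now let $A=B=B'$ be an infinite discrete category, let $u$ and $w$ be the identity, and let $A'=\varnothing$. The base change morphism goes from the identity of $\D(A)$ to the constant functor whose value is the greatest element. It is not invertible.
\end{ex}

We turn to the converse of Theorem~\ref{main}. The next proof uses a second universe containing the first as an element.

\begin{prop}\label{realize}
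For every Quillen class $\A$ there is a derivator $\D$ whose class of $\W_\D$-aspherical categories is $\A$. If $\A$ is the smallest Quillen class containing some small set of categories, $\D$ can be chosen with locally small values.
\end{prop}

\begin{proof}
In the second case, let $S$ be the set of nerves of the generating categories. The $\W_S$-aspherical categories form a Quillen class, which therefore contains $\A$. It is contained in $\A$ by Lemma~\ref{acyclic}. So we may take $\D=\D_S$.

In general, let $\bar S$ be the collection of nerves of all the members of $\A$. It is a set in the larger universe. Carry out the construction of~\ref{null} for $\bar S$ in that universe, and let $\D$ be the restriction of the resulting derivator to $\Cat$. The members of $\A$ are $\W_\D$-aspherical.

Conversely, let $X$ be the nerve of a small $\W_\D$-aspherical category. Then $P_{\bar S}X$ is a contractible Kan complex, so $X\to P_{\bar S}X$ extends to the cone $CX$. View $X\to P_{\bar S}X$ as a relative cell complex whose cells are horn inclusions and inclusions \eqref{cells}. The boundary of each cell is small. By induction on the order of attachment, each cell lies in a relative subcomplex having a small set of cells. Hence the image of $CX$ lies in such a subcomplex $X'$.

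The cells of $X'$ involve only a small subset $S\subset\bar S$. The map $X\to X'$ is a weak equivalence of $\cM_S$ which factors through $CX$. In the homotopy category of $\cM_S$, the object $X$ is thus a retract of the terminal object. So $X$ is $S$-acyclic, and $X\in\A$ by Lemma~\ref{acyclic}.
\end{proof}

\begin{thm}\label{converse}
For a class $\Q$ of squares of $\Cat$, the following conditions are equivalent:
\begin{itemize}
\item[\rm a)] $\Q=\Q_\D$ for a conservative and complete prederivator $\D$;
\item[\rm b)] $\Q=\Q_\D$ for a derivator $\D$;
\item[\rm c)] $\Q$ is the class of weakly $\W$-exact squares for a basic localizer $\W$;
\item[\rm d)] $\Q$ is a non-degenerate exactness structure, or the class of weakly $\Wgr$-exact squares, or the class of all squares.
\end{itemize}
\end{thm}

\begin{proof}
The implication (b) $\Rightarrow$ (a) is trivial, and (a) $\Rightarrow$ (c) is Theorem~\ref{main}. For (c) $\Rightarrow$ (d), either $\W$ is $\Wgr$ or $\Wtr$, or $\W\subset\W_0$. In the last case the weakly $\W$-exact squares are the $\W$-exact ones, and they form a non-degenerate exactness structure.

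Let us prove (d) $\Rightarrow$ (b). The derivators of presheaves with values in $\{0\to1\}$ and in $e$ have basic localizers $\Wgr$ and $\Wtr$ \cite[Example~4.6]{M}. By Theorem~\ref{main} they give the last two classes.

Let $\Q$ be a non-degenerate exactness structure. By Theorem~\ref{classif} it is the class of $\A_\Q$-exact squares. Let $\D$ be the derivator that Proposition~\ref{realize} attaches to $\A_\Q$. Since $e\sqcup e\notin\A_\Q$, we have $\W_\D\neq\Wgr$. By Theorem~\ref{main} and~\ref{exact}, $\Q_\D$ is the class of $\W_\D$-exact squares, which is $\Q$.
\end{proof}

\begin{rem}
Example~\ref{exotic} shows that the non-degeneracy hypothesis in (d) cannot be removed. We do not know whether the derivator in (b) can always be chosen with locally small values. Proposition~\ref{realize} provides such a choice when $\A_\Q$ is generated by a small set.
\end{rem}

\end{document}
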